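\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\DeclareMathOperator{\Inf}{\mathit{Inf}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{top}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\ry}{\mathsf{y}}
\newcommand{\rt}{\mathsf{t}}
\newcommand{\op}[1]{\mathit{#1}}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Streett Complementation at Every Index Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streett automata express strong fairness, and checking language containment between them calls for complementation. For $n$ states and $k$ Streett pairs, Cai and Zhang determined the cost of complementation up to a constant factor in the exponent. Their bound is $2^{\Theta(n^{2}\lg n)}$ for all $k\ge n/2$. We determine the exponent asymptotically for every $k\le 2^{n}$. It is $n\lg n+nk\lg k$ for $k\le n/2$. It then stays at $\frac12 n^{2}\lg n$ all the way up to $k=2^{\sqrt n}$, after which it grows again, as $n^{2}\lg\lg k$. Our upper and lower bounds agree up to a factor $2^{O(n\min(n,k))}$, and the lower bound holds over two letters. As in the earlier work, the lower bound concerns union-closed outputs, such as B\"uchi and Streett automata. We show that this restriction is necessary: Rabin outputs need only $2^{O(n\lg n)}$ states. We also determine the trade-off between their states and their pairs.
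\end{abstract}

\section{Introduction}
\label{sec:introduction}

To complement an automaton is to build one for the words it rejects. For automata on infinite words, this operation underlies B\"uchi's decision procedure for monadic second order logic~\cite{Buc62}, as well as the automata-theoretic approach to verification. Its cost is known up to polynomial factors for B\"uchi automata~\cite{Yan08,Sch09}. Much less is known for Streett automata, whose acceptance condition is a list of $k$ fairness constraints. With $n$ states, the index size $k$ ranges up to $2^{n}$, and the known bounds do not say whether the pairs beyond the first $n$ make complementation any harder.

\paragraph{Related Work.}
Michel proved the lower bound $n!$ for B\"uchi complementation~\cite{Mic88,Lod99}. Yan improved it to about $(0.76n)^{n}$, and proved the bound $(\Omega(nk))^{n}$ for generalized B\"uchi automata~\cite{Yan08}. Streett complementation with $2^{O(nk\lg nk)}$ states is due to Klarlund~\cite{Kla91}, Safra~\cite{Saf92}, and Kupferman and Vardi~\cite{KV05}.

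The closest work is that of Cai and Zhang~\cite{CZ11a,CZ11b}. They showed that the complexity is $2^{\Theta(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{\Theta(n^{2}\lg n)}$ for $k=\omega(n)$. Their lower bound is $n_{0}!\,(k_{0}!)^{n_{0}}$, where $n=n_{0}+2k_{0}+1$ and $k_{0}\le k$. This is at best $2^{(1/8+o(1))n^{2}\lg n}$, and it is proved over a growing alphabet. On the other side, the determinization procedures of Cai and Zhang~\cite{CZ12} and of Tian, Wang and Duan~\cite{TWD20} give $2^{(1+o(1))n^{2}\lg n}$ states for large $k$. (The lower bounds stated in~\cite{TWD20} concern deterministic outputs.) Thus, for large $k$, these results place the leading constant between $1/8$ and $1$.

\paragraph{Fooling Set.}
Our lower bound follows Michel's scheme, in the form given to it in~\cite{Yan08,CZ11a}. One looks for many finite words, each of which is rejected when repeated forever, while any two are accepted when alternated. The \emph{$Q$-words} of~\cite{CZ11a} do this by attaching a permutation of the pairs to each of many parallel tracks. We keep this outline and make two changes. First, permutations are replaced by chains of sets of states, which allows a condition with many pairs to offer many more choices. Second, the tracks run on the same states that carry the acceptance condition, so that both can use almost all $n$ states.

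\paragraph{Small Alphabets.}
The usual way to reduce an alphabet is to simulate each letter by a word that rotates all the states~\cite{Yan08}. Here that would make every track visit every acceptance set. Our automaton rotates short rows of states separately. A path reaches a single prescribed state as the intersection of a column and a diagonal, both of which the other tracks have vacated.

\paragraph{Zielonka Tree.}
The upper bound uses rankings in the style of~\cite{Kla91,KV05,CZ11b}. We label them with nodes of the Zielonka tree of the condition~\cite{Zie98,DJW97}, in place of the increasing trees of sets of~\cite{CZ11b}. Rankings guided by Zielonka trees have also been used to solve games~\cite{HJP26}. The main new step is to find how large this tree can be for given $n$ and $k$. We read a random branch backwards and bound its entropy. Counting by entropy is a standard method (see, e.g.,~\cite{Rad97}), and the way one state reveals a short list of others recalls the coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ99}. Our lists need not be short, and we control them by a martingale argument.

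\paragraph{Our Results.}
Let $C(n,k)$ be the worst-case number of states needed to complement a Streett automaton with at most $n$ states and at most $k$ pairs. The output may be any union-closed automaton (see Section~\ref{sec:preliminaries}). Theorems~\ref{thm:lower} and~\ref{thm:upper} show that, for all large $n$,
\begin{equation}
\label{eq:main}
C(n,k)=
\begin{cases}
n^{n}\cdot\Theta(k)^{nk} & \text{if } 1\le k\le n/2,\\[1ex]
\Theta(\sqrt n)^{n^{2}} & \text{if } n/2<k\le 2^{\sqrt n},\\[1ex]
\Theta\Bigl(\dfrac{\lg k}{1+\ln\bigl((\lg k)/\sqrt n\bigr)}\Bigr)^{n^{2}} & \text{if } 2^{\sqrt n}<k\le 2^{n},
\end{cases}
\end{equation}
where the implied constants are absolute. The upper bound is attained by B\"uchi automata over any alphabet, and the lower bound holds over $\{0,1\}$. In particular, uniformly in $k$,
\[
\lg C(n,k)=(1+o(1))\cdot
\begin{cases}
n\lg n+nk\lg k & \text{if } k\le n/2,\\
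n^{2}\max\{\tfrac12\lg n,\ \lg\lg k\} & \text{if } k>n/2 .
\end{cases}
\]
So for $k=2^{n^{\alpha}}$ with $0<\alpha\le1$, the constant in front of $n^{2}\lg n$ is $\max\{1/2,\alpha\}$. By duality, the lower bound also applies to determinization into Rabin automata.

Rabin outputs are not union-closed. For them, \cite{CZ11a} obtains a lower bound under a restriction on the number of output pairs. Theorem~\ref{thm:rabin} shows that such a restriction cannot be avoided. With $k'$ output pairs the cost is essentially $C(n,k)/k'$, until it drops to $2^{\Theta(n\lg n)}$.

\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} bounds the Zielonka tree and derives the upper bounds. Section~\ref{sec:conclusion} discusses what remains open. The appendix verifies three constructions used in the main text.

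\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
We use $[i..j]$ for the integers from $i$ to $j$, $[i..j)$ for $[i..j-1]$, and $[n]$ for $[0..n)$. Positions in a word are numbered from $0$. The logarithms $\lg$ and $\ln$ have bases $2$ and $e$, and $\ln^{+}x=\max\{0,\ln x\}$. For $1\le k\le 2^{n}$, put
\[
\mu=\min(n,k),\qquad \ell=\max\{\sqrt n,\lg k\},\qquad \lambda=1+\ln(\ell/\sqrt n),\qquad \beta=\ell/\lambda .
\]
Since $1+\ln x\le x$, we have $\sqrt n\le\beta\le n$. Define
\[
\Lambda(n,k)=\begin{cases}k^{k}&\text{if }k\le n/2,\\ \beta^{n}&\text{if }k>n/2,\end{cases}
\qquad\qquad L(n,k)=\bigl(n\,\Lambda(n,k)\bigr)^{n}.
\]
Then \eqref{eq:main} says that $C(n,k)=2^{\pm O(n\mu)}L(n,k)$. All implied constants are independent of $n$ and $k$.

\paragraph{Automata and Runs.}
An automaton $\calA=\langle\Sigma,S,Q,\Delta,\mathcal F\rangle$ has an alphabet $\Sigma$, a finite state set $S$, initial states $Q\subseteq S$, transitions $\Delta\subseteq S\times\Sigma\times S$, and an acceptance condition $\mathcal F$. A run $\varrho$ over an $\omega$-word starts in $Q$ and follows $\Delta$. Whether it is accepting depends on the set $\Inf(\varrho)$ of its recurring states. The language $\scrL(\calA)$ consists of the words with an accepting run. A \emph{complement} of $\calA$ is an automaton for $\Sigma^{\omega}\setminus\scrL(\calA)$.

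\paragraph{Acceptance Conditions and Automata Types.}
Consider $k$ pairs $\langle G(i),B(i)\rangle$ of subsets of $S$. A set $X\subseteq S$ \emph{violates} pair $i$ if it meets $G(i)$ and is disjoint from $B(i)$. We call $X$ \emph{fair} if it violates no pair, and \emph{unfair} otherwise. A \emph{Streett} automaton accepts the runs for which $\Inf(\varrho)$ is fair, and a \emph{Rabin} automaton those for which it is unfair. A \emph{B\"uchi} automaton accepts the runs for which $\Inf(\varrho)$ meets a given set. Streett pairs with the same $B$-set can be merged, so $k\le2^{n}$ is no restriction.

An automaton is \emph{union-closed} if a run is accepting whenever its set of recurring states is the union of those of two accepting runs. B\"uchi and Streett automata have this property. The empty set is fair and unions of fair sets are fair, so every $X\subseteq S$ has a largest fair subset, denoted by $X^{\circ}$.

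\paragraph{$\Delta$-Graphs.}
The $\Delta$-graph of a word $w$ has a copy of $S$ at every level $l$. The edges from level $l$ to level $l+1$ are the transitions on the letter $w(l)$. If $w$ is finite, a \emph{full path} is a path from level $0$ to level $|w|$. As with full automata~\cite{Yan08,CZ11a}, we specify a letter by listing its edges.

\section{Lower Bound}
\label{sec:lower}

The plan is as follows. We define an automaton $\calS$ whose states mostly form a grid, and leave its acceptance condition open. Given suitable families of chains, we define $Q$-rankings and $Q$-words, and show that the $Q$-words form a fooling set. We then pass to two letters. Finally, we choose an acceptance condition with many chains.

\begin{definition}[Rotating Automata]
\label{def:rotating}
Let $a\ge2$ and $p>2a$. The states of $\calS$ are the \emph{grid} $\Gamma=[a]\times\mathbb Z_{p}$, the \emph{taps} $v_{c}$ for $c\in\mathbb Z_{p}$, and the \emph{registers} $\rx,\ry,\rt$. Row $z$ is $\Gamma_{z}=\{z\}\times\mathbb Z_{p}$, and its \emph{port} is $o_{z}=(z,0)$. The initial states are
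\[
Q=\{(z,i)\mid z\in[1..a),\ i\in[a..p-a]\}.
\]
The letter $\theta$ consists of the edges $(z,c)\to(z,c+1)$ and $(z,c)\to v_{c+z}$ for all $(z,c)\in\Gamma$, and of a loop on each register. The other letters are obtained from $\theta$ as follows, where $z\in[a]$, $c\in\mathbb Z_{p}$ and $J\subseteq\{\rx,\ry,\rt\}^{2}$.
\begin{itemize}[nosep]
\item $\op{Clear}$: delete the edges $o_{z'}\to(z',1)$ for all $z'\in[a]$.
\item $\op{Take}(z)$: replace $o_{z}\to(z,1)$ by $o_{z}\to\rx$.
\item $\op{Put}(z)$: replace the loop on $\rx$ by $\rx\to o_{z}$.
\item $\op{Spray}(c)$: replace the loop on $\rx$ by the edges $\rx\to(z',c)$ for all $z'\in[a]$.
\item $\op{Read}(c)$: add the edge $v_{c}\to\rx$.
\item $\op{Set}(J)$: replace the three register loops by the edges in $J$.
\end{itemize}
The acceptance condition is any Streett condition in which all sets lie in $\Gamma$ and every $B(i)$ is nonempty.
\end{definition}

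Thus $\Gamma$ is fair, and the fairness of $X$ depends only on $X\cap\Gamma$. The \emph{trace} of a path is the set of grid states it visits. Let $m=|Q|$.

\begin{definition}[Chain System]
A \emph{$z$-chain} is a nonempty family of unfair subsets of $\Gamma$ that is totally ordered by inclusion and whose members all contain $\Gamma_{z}$. Two chains \emph{clash} if some member of one and some member of the other have a fair union. A \emph{chain system} specifies, for each $z\in[1..a)$, a nonempty set $\calH_{z}$ of $z$-chains, any two of which clash.
\end{definition}

No chain clashes with itself, so chains that clash are distinct. Fix a chain system for now.

\begin{definition}[$Q$-Ranking]
A \emph{$Q$-ranking} is a pair $f=\langle r,h\rangle$, where $r:Q\to[1..m]$ is a bijection and $h$ assigns a chain $h(q)\in\calH_{z}$ to each $q\in Q\cap\Gamma_{z}$. The set of $Q$-rankings is $\calD^{Q}$.
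\end{definition}

\begin{definition}[$Q$-Word]
\label{def:word}
A \emph{$Q$-word} for $f=\langle r,h\rangle$ is a finite word $\scrG_{f}$ that begins with $\theta$ and has the following properties for all $q,q'\in Q$.
\begin{enumerate}[label=(Q\arabic*),nosep]
\item\label{q:down} If $r(q)>r(q')$, some full path from $q$ to $q'$ has trace $\Gamma$.
\item\label{q:loop} The traces of the full paths from $q$ to $q$ are exactly the members of $h(q)$.
\item\label{q:only} Each full path from $q$ ends in a tap, or in a state of $Q$ whose $r$-value is at most $r(q)$.
\end{enumerate}
\end{definition}

\begin{theorem}[$Q$-Word]
\label{thm:existence}
Every $Q$-ranking has a $Q$-word.
\end{theorem}

The construction is in the appendix. The next two lemmas adapt Lemmas~1 and~2 of~\cite{CZ11a} to chains.

\begin{lemma}
\label{lem:reject}
The automaton $\calS$ rejects $(\scrG_{f})^{\omega}$ for every $f\in\calD^{Q}$.
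\end{lemma}

\begin{proof}
Consider a run $\varrho$ at the boundaries between copies of $\scrG_{f}$. It is never in a tap there, because $\theta$ has no edge leaving a tap. By~\ref{q:only}, the boundary states lie in $Q$ and their $r$-values do not increase. So they are eventually equal to one state $q$. By~\ref{q:loop}, $\Inf(\varrho)\cap\Gamma$ is the union of a nonempty subfamily of the chain $h(q)$. It is therefore a member of that chain, and is unfair.
\end{proof}

\begin{lemma}
\label{lem:accept}
If $f\ne f'$, then $\calS$ accepts every word in $((\scrG_{f})^{+}(\scrG_{f'})^{+})^{\omega}$.
\end{lemma}

\begin{proof}
Let $f=\langle r,h\rangle$ and $f'=\langle r',h'\rangle$. If $r\ne r'$, choose $q,q'$ with $r(q)>r(q')$ and $r'(q)<r'(q')$. Wherever a copy of $\scrG_{f}$ is followed by a copy of $\scrG_{f'}$, go from $q$ to $q'$ and back by~\ref{q:down}. In all other copies, go from $q$ to $q$ by~\ref{q:loop}. This run visits all of $\Gamma$ infinitely often, so it is accepting.

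Otherwise $h(q)\ne h'(q)$ for some $q$, and there are $Y\in h(q)$ and $Y'\in h'(q)$ with a fair union. Go from $q$ to $q$ with trace $Y$ in each $\scrG_{f}$, and with trace $Y'$ in each $\scrG_{f'}$. The recurring grid states are $Y\cup Y'$, so this run is accepting.
\end{proof}

Most grid states behave in the same way on all letters. This makes the passage to two letters cheap, as the appendix verifies.

\begin{lemma}[Two Letters]
\label{lem:binary}
There are a Streett automaton $\calS'$ over $\{0,1\}$ and a coding of the letters of $\calS$ by nonempty binary words, such that $\calS$ accepts an $\omega$-word if and only if $\calS'$ accepts its code. The automaton $\calS'$ has the same pairs as $\calS$. Its state set contains $\Gamma$, depends only on $a$ and $p$, and has size $ap+O(a^{2}+p)$.
\end{lemma}

\begin{lemma}[Michel's Scheme]
\label{lem:michel}
Every union-closed complement of $\calS'$ has at least $|\calD^{Q}|$ states.
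\end{lemma}

\begin{proof}
Let $w_{f}$ be the code of $\scrG_{f}$. By Lemma~\ref{lem:reject}, the complement has an accepting run $\varrho_{f}$ over $(w_{f})^{\omega}$. Let $s_{f}$ be a state that $\varrho_{f}$ takes at infinitely many boundaries between copies of $w_{f}$. Then $s_{f}$ is reached from an initial state by a positive power of $w_{f}$. Moreover, over some positive power of $w_{f}$ there is a cycle through $s_{f}$ that visits exactly $\Inf(\varrho_{f})$.

Suppose that $s_{f}=s_{f'}$ with $f\ne f'$. Reach this state over a power of $w_{f}$, and then alternate the two cycles forever. By union-closure, the complement accepts a word in $((w_{f})^{+}(w_{f'})^{+})^{\omega}$. This contradicts Lemma~\ref{lem:accept}.
\end{proof}

We now fix the parameters. Given a large $n$, let $a=\lfloor n^{1/3}\rfloor$, and let $p$ be the largest even number for which $\calS'$ has at most $n$ states. Then $p=\Theta(n^{2/3})$, and both $ap$ and $m=(a-1)(p-2a+1)$ are $n-O(n^{2/3})$.

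It remains to choose the pairs. With the singleton pairs of~\cite{CZ11a}, each step down a chain gives up two states, and only one of them is chosen freely. With many pairs, a step can give up $j$ freely chosen states and just one more.

\begin{example}[Chains from Thresholds]
Take a pool $\{1,2,3,4\}$ and two guards $g_{1},g_{2}$, and ignore the rows. Use the pairs $\langle\{g_{t}\},A\rangle$ for $t\in\{1,2\}$, where $A$ ranges over the subsets of the pool of size $2t$. A set containing $g_{t}$ is then unfair if it omits $2t$ states of the pool. Giving up $\{1,2\}$ first yields the chain $\{3,4,g_{1},g_{2}\}\supset\{g_{2}\}$. Giving up $\{1,3\}$ first yields $\{2,4,g_{1},g_{2}\}\supset\{g_{2}\}$. These chains clash, because the union of their first members omits only the state $1$.
\end{example}

\begin{lemma}[Many Chains]
\label{lem:chains}
For all large $n$ and all $k\in[1..2^{n}]$, there is a condition as in Definition~\ref{def:rotating}, with at most $k$ pairs, that has a chain system with $|\calH_{z}|\ge2^{-O(\mu)}\Lambda(n,k)$ for all $z\in[1..a)$.
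\end{lemma}

\begin{proof}
\emph{Case 1: $k\le2^{\sqrt n}$.} Let $\kappa=\min(k,n/2)$, so that $\Lambda(n,k)\le2^{\mu}\kappa^{\kappa}$. Let $k_{0}=\min(k,ap/2)$. For $i\in[k_{0}]$, take the pair $\langle\{g_{i}\},\{b_{i}\}\rangle$, where the $2k_{0}$ states are distinct and $g_{i},b_{i}$ lie in row $i\bmod a$. They fit, since a row receives at most $\lceil k_{0}/a\rceil\le p/2$ pairs.

Fix $z\ge1$, and let $k_{z}$ be the number of pairs outside row $z$. Then $1\le k_{z}\le\kappa$ and $\kappa-k_{z}\le1+O(\kappa n^{-1/3})$. To each ordering $i_{1},\dots,i_{k_{z}}$ of these pairs, associate the sets
\[
Y_{s}=\Gamma\setminus\{b_{i_{1}},\dots,b_{i_{s}},\,g_{i_{1}},\dots,g_{i_{s-1}}\}\qquad(s\in[1..k_{z}]).
\]
The set $Y_{s}$ violates pair $i_{s}$, so these sets form a $z$-chain. If two orderings first differ at $s$, the union of their $s$-th sets omits exactly both states of each of the pairs $i_{1},\dots,i_{s-1}$. This union is fair, so the chains clash. We obtain $k_{z}!$ chains, and
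\[
\ln k_{z}!\ \ge\ k_{z}\ln k_{z}-k_{z}\ \ge\ \kappa\ln\kappa-(\kappa-k_{z})(1+\ln\kappa)-\kappa\ =\ \kappa\ln\kappa-O(\kappa).
\]

\emph{Case 2: $k>2^{\sqrt n}$.} Now $\ell=\lg k$, and $k>n/2$ for large $n$. Outside any given row there are $M=(a-1)(p-1)=n-O(n^{2/3})$ grid states that are not ports. Put
\[
j=\lceil\lambda\rceil,\qquad u=\lceil2M/\ell\rceil,\qquad d=\Bigl\lfloor\frac{M}{u(j+1)}\Bigr\rfloor .
\]
For large $n$ we have $n/\ell\le u\le3n/\ell$, and $u(j+1)=O(\sqrt n\lg n)$. Hence
\begin{equation}
\label{eq:parameters}
d(j+1)\le\ell/2,\qquad d=\Omega(\beta),\qquad ud(j+1)=n-O(n^{2/3}).
\end{equation}

For each $z\in[1..a)$, choose $u$ disjoint \emph{blocks} among the $M$ non-port states outside row $z$. Each block consists of a \emph{pool} of $jd$ states and $d$ \emph{guards} $g_{1},\dots,g_{d}$. Blocks chosen for different $z$ may overlap. Let $E_{z}$ be the set of all ports other than $o_{z}$. For each block chosen for $z$, each $t\in[1..d]$, and each subset $A$ of its pool with $|A|=jt$, take the pair
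\[
\langle\{g_{t}\},\ A\cup E_{z}\rangle .
\]
In total there are at most $au2^{\ell/2}\le2^{\ell}=k$ pairs, for large $n$.

Fix $z$ and let $\Gamma_{z}\subseteq X\subseteq\Gamma\setminus E_{z}$. Since $X$ contains $o_{z}$, it violates no pair chosen for another row. So $X$ is fair if and only if, in each block chosen for $z$, the presence of $g_{t}$ in $X$ implies that $X$ omits fewer than $jt$ states of the pool.

A \emph{schedule} is a sequence $N_{1},\dots,N_{ud}$ of disjoint sets of size $j$, each contained in one of the $u$ pools. If $N_{s}$ is the $t$-th set taken from its pool, let $\gamma_{s}$ be the guard $g_{t}$ of that block. The sets
\[
Y_{s}=\Gamma\setminus\bigl(E_{z}\cup N_{1}\cup\dots\cup N_{s}\cup\{\gamma_{1},\dots,\gamma_{s-1}\}\bigr)\qquad(s\in[1..ud])
\]
form a $z$-chain, since the guard $\gamma_{s}$ makes $Y_{s}$ unfair.

Suppose that two schedules first differ at $s$, and consider $Y_{s}\cup Y'_{s}$. Take any block, and let $t$ be the number of the sets $N_{1},\dots,N_{s-1}$ that lie in it. The union omits its guards $g_{1},\dots,g_{t}$. It omits at most $jt+|N_{s}\cap N'_{s}|<j(t+1)$ states of its pool. Thus the union is fair, and the chains clash.

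Finally, $(x/e)^{x}\le x!\le x^{x}$ shows that the number of schedules is
\[
\frac{(ud)!}{(d!)^{u}}\left(\frac{(jd)!}{(j!)^{d}}\right)^{u}
\ \ge\ \Bigl(\frac ue\Bigr)^{ud}\Bigl(\frac de\Bigr)^{jud}
=\left(\frac ud\Bigl(\frac de\Bigr)^{j+1}\right)^{ud}.
\]
We have $u/d\ge n/\ell^{2}=e^{-2(\lambda-1)}\ge e^{-2(j+1)}$. So there are at least $(d/e^{3})^{ud(j+1)}$ schedules. By~\eqref{eq:parameters} and $\beta\le n$, this is at least $2^{-O(n)}\beta^{n}$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For all large $n$ and all $k\in[1..2^{n}]$, there is a Streett automaton over $\{0,1\}$, with at most $n$ states and at most $k$ pairs, all of whose union-closed complements have at least $2^{-O(n\mu)}L(n,k)$ states.
\end{theorem}

\begin{proof}
Take $\calS'$ with the condition of Lemma~\ref{lem:chains}, and write $\Lambda=\Lambda(n,k)$. By Lemma~\ref{lem:michel}, a union-closed complement has at least $m!\,(2^{-O(\mu)}\Lambda)^{m}$ states. Since $n-m=O(n^{2/3})$ and $\Lambda\le n^{2\mu}$, we have $m!\ge2^{-O(n)}n^{n}$ and $\Lambda^{m}\ge2^{-O(n\mu)}\Lambda^{n}$.
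\end{proof}

\section{Upper Bound}
\label{sec:upper}

Fix a Streett automaton $\calA=\langle\Sigma,S,Q,\Delta,\mathcal F\rangle$ with $n$ states and $k\in[1..2^{n}]$ pairs. We first show that its Zielonka tree has at most $2^{O(\mu)}\Lambda(n,k)$ nodes. We then build a complement that stores at most $n$ of these nodes and little else. In a Streett condition an unfair set has only one maximal fair subset, so we can omit the fair levels of the usual tree.

\begin{definition}[Zielonka Tree]
Let $Y_{0}=S$. The nodes of $Z$ are the sequences $(Y_{1},\dots,Y_{d})$, $d\ge0$, in which each $Y_{t}$ is a maximal unfair subset of $Y_{t-1}^{\circ}$. The children of a node are its extensions by one set, and its \emph{label} is $Y_{d}$. For a given node, we write
\[
N_{t}=Y_{t-1}^{\circ}\setminus Y_{t},\qquad P_{t}=N_{1}\cup\dots\cup N_{t}.
\]
\end{definition}

The sets $N_{1},\dots,N_{d}$ determine the node.

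\begin{lemma}
\label{lem:basic}
The following hold for every node $(Y_{1},\dots,Y_{d})$ and every $t\in[1..d]$.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{b:size} The sets $N_{1},\dots,N_{d}$ are nonempty and disjoint, and $\sum_{s=1}^{d}(|N_{s}|+1)\le n$.
\item\label{b:pair} If $Y_{t}$ violates pair $i$, then $B(i)\cap Y_{t-1}^{\circ}=N_{t}$.
\item\label{b:decode} For every $x\in N_{t}$, we have $(S\setminus(P_{t}\setminus\{x\}))^{\circ}=Y_{t}\cup\{x\}$.
\end{enumerate}
Moreover, $Z$ has height at most $\mu$ and at most $e\cdot k!$ nodes.
\end{lemma}

\begin{proof}
Part~\ref{b:size} follows from $Y_{0}^{\circ}\supsetneq Y_{1}\supsetneq Y_{1}^{\circ}\supsetneq\dots\supsetneq Y_{d}\supsetneq Y_{d}^{\circ}$.

For $x\in N_{t}$, the set $Y_{t}\cup\{x\}$ is fair by the maximality of $Y_{t}$. If $Y_{t}$ violates pair $i$, then this set meets $G(i)$, which forces $x\in B(i)$. Since $B(i)$ misses $Y_{t}$, part~\ref{b:pair} follows.

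The identity $(X\setminus A)^{\circ}=(X^{\circ}\setminus A)^{\circ}$ holds for all $X$ and $A$. By induction it gives $Y_{t-1}^{\circ}=(S\setminus P_{t-1})^{\circ}$. Applying it once more, with $X=S\setminus P_{t-1}$ and $A=N_{t}\setminus\{x\}$, gives part~\ref{b:decode}.

Finally, choose for each $t$ a pair $i_{t}$ violated by $Y_{t}$. By~\ref{b:pair}, these indices determine the node. They are distinct: for $s>t$, the set $B(i_{s})$ meets $Y_{t}$, whereas $B(i_{t})$ does not. Hence $d\le\mu$ and $|Z|\le\sum_{d=0}^{k}k!/(k-d)!\le e\cdot k!$.
\end{proof}

Part~\ref{b:decode} is the key to reading a node backwards. Once $P_{t}$ is known, any one element of $N_{t}$ determines $Y_{t}$. It therefore determines a set $B(i)$ that contains all of $N_{t}$ and none of the later sets $N_{t+1},\dots,N_{d}$. This $B(i)$ may be large. However, it has avoided every element read so far, and there are only $k$ such sets. The next lemma shows that in such a case it usually contains few likely candidates.

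Let $x_{1},\dots,x_{|P|}$ be a random ordering of a finite set $P$, with an arbitrary distribution. Define the random variables
\[
\pi_{s}(x)=\Pr[x_{s}=x\mid x_{1},\dots,x_{s-1}],\qquad \eta_{s}(x)=\pi_{1}(x)+\dots+\pi_{s}(x),
\]
with $\eta_{0}=0$, and extend them additively to subsets of $P$. Both are functions of $x_{1},\dots,x_{s-1}$.

\begin{lemma}
\label{lem:hazard}
Let $\calU$ be a nonempty family of at most $k$ subsets of $P$, and let
\[
W=\max\{\eta_{s}(U)\mid U\in\calU,\ s\in[0..|P|],\ U\cap\{x_{1},\dots,x_{s}\}=\emptyset\}.
\]
Then $\E W\le1+\ln k$ and $\E\sum_{s=1}^{|P|}\ln^{+}(1/\eta_{s}(x_{s}))\le|P|$.
\end{lemma}

\begin{proof}
Fix $U\in\calU$. Let $M_{s}=e^{\eta_{s}(U)}$ if $U$ avoids $x_{1},\dots,x_{s}$, and $M_{s}=0$ otherwise. Then $M_{0}=1$, and
\[
\E[M_{s}\mid x_{1},\dots,x_{s-1}]=M_{s-1}\,e^{\pi_{s}(U)}(1-\pi_{s}(U))\le M_{s-1}.
\]
Stopping this nonnegative supermartingale when it first exceeds $e^{y}$ gives $\Pr[\max_{s}M_{s}>e^{y}]\le e^{-y}$. Hence $\Pr[W>y]\le\min\{1,ke^{-y}\}$. Integrating over $y\ge0$ proves the first claim.

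For the second, fix $x\in P$ and let $\sigma$ be its position. For $y>0$,
\[
\Pr[\eta_{\sigma}(x)\le y]=\E\sum_{s}\pi_{s}(x)\,\mathbf 1[\eta_{s}(x)\le y]\le y ,
\]
because the sum inside the expectation is zero or a value $\eta_{s}(x)\le y$. Thus $\E\ln^{+}(1/\eta_{\sigma}(x))\le\int_{0}^{\infty}e^{-y}\,dy=1$. Now sum over $x$.
\end{proof}

\begin{theorem}[Size of the Zielonka Tree]
\label{thm:tree}
$|Z|\le(12e^{2}\beta)^{n}$.
\end{theorem}

\begin{proof}
The \emph{type} of a node consists of the set $P=P_{d}$ and the sizes $j_{t}=|N_{t}|$ for $t\in[1..d]$. There are at most $\sum_{P\subseteq S}2^{|P|}=3^{n}$ types. Fix a type with $D\ge1$ nodes. It suffices to show that $D\le(4e^{2}\beta)^{n}$, and we may assume $d\ge1$.

Choose a node of this type uniformly at random. List $N_{d}$, then $N_{d-1}$, and so on down to $N_{1}$, each in a uniformly random order. The resulting ordering $x_{1},\dots,x_{|P|}$ of $P$ is uniform on $D\prod_{t}j_{t}!$ values. The chain rule for the entropy $\mathrm H$, in natural units, gives
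\begin{equation}
\label{eq:chain}
\ln\Bigl(D\prod_{t}j_{t}!\Bigr)=\sum_{s}\mathrm H(x_{s}\mid x_{1},\dots,x_{s-1}).
\end{equation}
We apply Lemma~\ref{lem:hazard} to the family $\calU$ of the sets $B(i)\cap P$.

Fix $t$, and let $s_{0}$ be the first of the $j_{t}$ positions occupied by $N_{t}$. Its term in~\eqref{eq:chain} is at most $\ln n$. The elements before position $s_{0}$ determine $P_{t}$. Together with $x_{s_{0}}$ they determine $Y_{t}$, by Lemma~\ref{lem:basic}\ref{b:decode}. Let $i$ be the first pair violated by $Y_{t}$, and let $U=B(i)\cap P$. Then $U$ is a function of $x_{1},\dots,x_{s_{0}}$, and $N_{t}\subseteq U$ by Lemma~\ref{lem:basic}\ref{b:pair}. Also, $U$ avoids $x_{1},\dots,x_{s_{0}-1}$, because these elements lie in $Y_{t}$. So for each later position $s$ occupied by $N_{t}$,
\[
\eta_{s}(U)\le\eta_{s_{0}-1}(U)+j_{t}\le W+j_{t}.
\]

Given $x_{1},\dots,x_{s-1}$, the map $x\mapsto\eta_{s}(x)/\eta_{s}(U)$ is a probability distribution on $U$. It is positive on every possible value of $x_{s}$. Entropy is at most cross-entropy, and the logarithm is concave, so
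\[
\mathrm H(x_{s}\mid x_{1},\dots,x_{s-1})
\le\E\ln\frac{\eta_{s}(U)}{\eta_{s}(x_{s})}
\le\ln(1+\ln k+j_{t})+\E\ln^{+}\frac1{\eta_{s}(x_{s})}.
\]
Summing over all positions and using the second claim of Lemma~\ref{lem:hazard}, we get
\begin{equation}
\label{eq:product}
D\le e^{n}\prod_{t=1}^{d}F(j_{t}+1),\qquad\text{where } F(\nu)=\frac{n\,(\nu+\ln k)^{\nu-2}}{(\nu-1)!}.
\end{equation}

We claim that $F(\nu)\le(4e\beta)^{\nu}$ for all integers $\nu\ge2$. Note that $(\nu-1)!\ge(\nu/2e)^{\nu}$ and $\ln k\le\ell$. If $\nu>\ell$, then $n<\nu^{2}$, and so $F(\nu)\le(2\nu)^{\nu}(2e/\nu)^{\nu}=(4e)^{\nu}$. If $\nu\le\ell$, then
\[
F(\nu)\le\frac n{\ell^{2}}\Bigl(\frac{4e\ell}{\nu}\Bigr)^{\nu}
=\Bigl(\frac{4e\ell}{\nu\,e^{2(\lambda-1)/\nu}}\Bigr)^{\nu}
\le\Bigl(\frac{4e\ell}{\nu+2(\lambda-1)}\Bigr)^{\nu}\le(4e\beta)^{\nu}.
\]
This proves the claim. By Lemma~\ref{lem:basic}\ref{b:size}, the product in~\eqref{eq:product} is at most $(4e\beta)^{n}$.
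\end{proof}

We turn to the complement. It guesses a ranking of the $\Delta$-graph, and checks progress with the breakpoint construction of Miyano and Hayashi~\cite{MH84}.

\begin{definition}[Frame]
A \emph{frame} is an ordered rooted tree $T$ with at most $n$ leaves and height at most $\mu$. A node $\tau$ with children $\tau_{1},\dots,\tau_{c}$ \emph{owns} the \emph{ranks} $(\tau,0),\dots,(\tau,c)$. Let $R_{\tau}$ be the set of ranks owned by $\tau$ and its descendants. The ranks are ordered recursively by
\[
(\tau,0)<R_{\tau_{1}}<(\tau,1)<\dots<R_{\tau_{c}}<(\tau,c)=\tp(\tau).
\]
A \emph{labeling} of $T$ is a map $\varphi:T\to Z$ that sends the root to the root, and the children of each $\tau$ to children of $\varphi(\tau)$. We write $Y_{\tau}$ for the label of $\varphi(\tau)$.
\end{definition}

A frame is determined by listing, from left to right, the depth of each leaf and the depth at which it branches off from the previous leaf. So there are at most $(\mu+1)^{2n}$ frames. A frame has $2|T|-1\le2n\mu+1$ ranks. It has at most $|Z|^{n}$ labelings, since a labeling is determined by its values on the leaves.

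\begin{definition}[Ranking Structure]
\label{def:structure}
For a frame $T$, the states of $\calB_{T}$ are the triples $\langle g,K,O\rangle$, where $g$ is a partial function from $S$ to the ranks and $K,O\subseteq\dom g$. The elements of $K$ are \emph{marked}. A triple is initial if $Q\subseteq\dom g$ and $O=\emptyset$. There is a transition on $\sigma$ to $\langle g',K',O'\rangle$ when both of the following hold.
\begin{enumerate}[label=(R\arabic*),nosep]
\item\label{r:edge} Whenever $s\in\dom g$ and $\langle s,\sigma,s'\rangle\in\Delta$, we have $s'\in\dom g'$. If $s\notin K$, then $g'(s')\le g(s)$. If $s\in K$ and $\tau$ owns $g(s)$, then $g'(s')\le\tp(\tau)$.
\item\label{r:break} $O'=\Delta(O,\sigma)\setminus K'$ if $O\ne\emptyset$, and $O'=(\dom g')\setminus K'$ otherwise.
\end{enumerate}
A triple is a \emph{breakpoint} if $O=\emptyset$. It is \emph{consistent} with a labeling $\varphi$ if, whenever $\tau$ owns $g(s)$, we have $s\in Y_{\tau}$, and also $s\notin Y_{\tau}^{\circ}$ in case $s\in K$.
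\end{definition}

The structure $\calB_{T}$ has at most $(13n\mu)^{n}$ states, and it does not depend on any labeling. The following lemma is proved in the appendix.

\begin{lemma}[Ranking]
\label{lem:ranking}
Let $w\in\Sigma^{\omega}$.
\begin{enumerate}[label=(\alph*),nosep]
\item If a run of $\calB_{T}$ over $w$ has infinitely many breakpoints and is eventually consistent with one labeling of $T$, then $w\notin\scrL(\calA)$.
\item If $w\notin\scrL(\calA)$ is ultimately periodic, then for some $T$ and $\varphi$ there is a run of $\calB_{T}$ over $w$ that has infinitely many breakpoints and is always consistent with $\varphi$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:upper}
Every Streett automaton with $n$ states and $k\in[1..2^{n}]$ pairs has a B\"uchi complement with at most $2^{O(n\mu)}L(n,k)$ states.
\end{theorem}

\begin{proof}
For each frame $T$ and labeling $\varphi$, restrict $\calB_{T}$ to the states consistent with $\varphi$, and make the breakpoints accepting. Take the disjoint union of these automata. By Lemma~\ref{lem:ranking}, its language agrees with the complement of $\scrL(\calA)$ on ultimately periodic words. The $\omega$-regular languages are closed under Boolean operations, and every nonempty one contains an ultimately periodic word~\cite{Buc62}. Hence the two languages are equal.

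The number of states is at most
\begin{equation}
\label{eq:count}
\bigl(13n\mu(\mu+1)^{2}\bigr)^{n}\,|Z|^{n}.
\end{equation}
We have $|Z|\le2^{O(\mu)}\Lambda(n,k)$, by Lemma~\ref{lem:basic} if $k\le n/2$ and by Theorem~\ref{thm:tree} otherwise.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove~\eqref{eq:main}. A Rabin automaton can do better, because it can keep the labeling in its acceptance condition.

\begin{theorem}
\label{thm:rabin}
Let $n$ be large, $k\in[1..2^{n}]$ and $k'\ge1$. Consider complementing Streett automata with at most $n$ states and at most $k$ pairs into Rabin automata with at most $k'$ pairs. The worst-case number of states lies between
\[
2^{-O(n\mu)}\,\frac{L(n,k)}{k'}\qquad\text{and}\qquad 2^{O(n\mu)}\,\frac{L(n,k)}{k'}+n^{5n},
\]
and the lower bound holds over two letters. If the number of Rabin pairs is unrestricted, $n^{5n}$ states suffice.
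\end{theorem}

\begin{proof}
A Rabin automaton with $n'$ states and $k'$ pairs is equivalent to a B\"uchi automaton with $n'(k'+1)$ states. The latter guesses a pair and a moment after which its $B$-set is avoided. So the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound, split the labelings of each frame $T$ into at most $\lceil|Z|^{n}/k'\rceil$ groups of size at most $k'$. Take one copy of $\calB_{T}$ for each group, and form the disjoint union of all copies. The $i$-th Rabin pair has the breakpoints as its $G$-set. In each copy, its $B$-set consists of the states inconsistent with the $i$-th labeling of the group, or of all states if the group has fewer than $i$ labelings. Lemma~\ref{lem:ranking} shows as before that this automaton is a complement. Its size is bounded by~\eqref{eq:count} with $\lceil|Z|^{n}/k'\rceil$ in place of $|Z|^{n}$. Finally, $13n\mu(\mu+1)^{2}\le n^{5}$ for large $n$.
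\end{proof}

Yan proved that complementing B\"uchi automata into Rabin automata takes $2^{\Omega(n\lg n)}$ states, whatever the number of pairs~\cite{Yan08}. A B\"uchi automaton is a Streett automaton with one pair. So with unrestricted Rabin outputs, the cost of Streett complementation is $2^{\Theta(n\lg n)}$ for every $k$.

\section{Concluding Remarks}
\label{sec:conclusion}

We have determined the leading term of $\lg C(n,k)$ for all $k$, and shown that it is the same over two letters as over arbitrary alphabets. The threshold $k=2^{\sqrt n}$ has a simple explanation. A step down the Zielonka tree that gives up $j$ chosen states also loses at least one more. The first chosen state can be worth a factor $n$, but by~\eqref{eq:product} each further one is worth only about $\lg k$. Steps with $j=1$ yield $\sqrt n$ per state, so longer steps pay off only when $\lg k$ exceeds $\sqrt n$.

We have not determined the constants hidden in the bases in~\eqref{eq:main}. Doing so for large $k$ would require a sharper form of Theorem~\ref{thm:tree}. Our bounds also concern acceptance on states. With acceptance on transitions, the height of the Zielonka tree is no longer limited by $n$.

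\appendix
\section{Proofs}
\label{sec:proofs}

We prove Theorem~\ref{thm:existence}, Lemma~\ref{lem:binary} and Lemma~\ref{lem:ranking}, in this order.

We assemble $Q$-words from \emph{instructions}. An instruction is a word of length $4p$ whose letters are $\theta$ except at the positions listed below. Here $q=(z,i)\in Q$, $J\subseteq\{\rx,\ry,\rt\}^{2}$, and $s=(z,c)\in\Gamma$ with $0\le c<p$.
\begin{itemize}[nosep]
\item $\op{take}(q)$ has $\op{Take}(z)$ at position $p-i$.
\item $\op{put}(q)$ has $\op{Put}(z)$ at position $p-i-1$.
\item $\op{set}(J)$ has $\op{Set}(J)$ at position $1$.
\item $\op{visit}(s)$ has $\op{Spray}(c)$ at position $p+c-1$, $\op{Read}(c+z)$ at position $p+c+1$, and $\op{Clear}$ at position $3p$.
\end{itemize}
Every instruction begins with $\theta$, so a path that ends one instruction in a tap cannot continue into the next. A \emph{cell} is a register or a state of $Q$. A full path is \emph{live} if it starts in a cell and does not end in a tap. A register \emph{stays} if its only live path is its loop, with empty trace. A state of $Q$ \emph{stays} if its only live path returns to it, with its whole row as trace.

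\begin{lemma}[Instructions]
\label{lem:instructions}
The live paths of the instructions are as follows.
\begin{enumerate}[label=(\alph*),nosep]
\item In $\op{take}(q)$, the only live path from $q$ ends in $\rx$, and its trace lies in the row of $q$. All other cells stay.
\item In $\op{put}(q)$, the only live path from $\rx$ ends in $q$, and its trace lies in the row of $q$. All other cells stay.
\item In $\op{set}(J)$, the live paths from the registers realize the relation $J$, with empty traces. All states of $Q$ stay.
\item In $\op{visit}(s)$, the only live path from $\rx$ ends in $\rx$ and has trace $\{s\}$. All other cells stay.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that the state $(z,i+l)$ at level $l$ is in \emph{slot} $(z,i)$. Edges within the grid preserve slots, and at levels $0$ and $4p$ the slot $(z,i)$ is the state $(z,i)$. Call the slot $(z,i)$ \emph{free} if $i$ is congruent modulo $p$ to an integer of absolute value less than $a$. No slot in $Q$ is free. A path that enters a tap can leave it only by a $\op{Read}$ letter.

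Part~(c) is now immediate. Parts~(a) and~(b) follow because at level $p-i$ the port $o_{z}$ is in slot $(z,i)$.

For~(d), let $s=(z,c)$. At level $p+c$, the paths from $\rx$ are in the states $(z',c)$ for $z'\in[a]$, that is, in the slots $(z',0)$. Paths from the other cells are not in free slots. The edge added by $\op{Read}(c+z)$ leaves the tap $v_{c+z}$ at level $p+c+1$. The predecessors of this vertex are the states $(z',c+z-z')$ at level $p+c$, which are in the free slots $(z',z-z')$. Among them, only the one with $z'=z$ is reachable from a cell. So exactly one path from a cell uses the added edge. It comes from $\rx$, and $s$ is its only grid state.

The paths that remain in the slots $(z',0)$ are at the ports at level $3p$. There $\op{Clear}$ forces them into taps, where they stop. No slot in $Q$ is at a port at that level, so all states of $Q$ stay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
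For $Y\subseteq\Gamma$, let $\op{visit}(Y)$ be the concatenation of the words $\op{visit}(s)$ for $s\in Y$, in any order. We abbreviate a register edge such as $\rx\to\ry$ by $\rx\ry$. For distinct $q,q'\in Q$, define
\[
\op{down}(q,q')=\op{take}(q)\ \op{set}\{\rx\rx,\rx\ry\}\ \op{put}(q)\ \op{set}\{\ry\rx\}\ \op{visit}(\Gamma)\ \op{put}(q').
\]
By Lemma~\ref{lem:instructions}, each state of $Q$ has a live path back to itself in this word, with its row as trace. The only other live path from $Q$ goes from $q$ to $q'$ and has trace $\Gamma$.

Let $f=\langle r,h\rangle$. For $q\in Q$, define
\begin{multline*}
\op{loop}(q)=\op{take}(q)\ \op{set}\{\rx\ry\}
\prod_{Y\in h(q)}\Bigl(\op{set}\{\ry\ry,\ry\rx,\rt\rt\}\ \op{visit}(Y)\ \op{set}\{\ry\ry,\rx\rt,\rt\rt\}\Bigr)\\
\op{set}\{\rt\rx\}\ \op{put}(q),
\end{multline*}
where the product denotes concatenation. All states of $Q\setminus\{q\}$ stay in this word. A live path from $q$ waits in $\ry$, passes through exactly one word $\op{visit}(Y)$ in $\rx$, waits in $\rt$, and returns to $q$. Every $Y\in h(q)$ can be chosen. Since $Y$ contains the row of $q$, the trace of the path is exactly $Y$.

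List $Q$ as $q_{1},\dots,q_{m}$ in decreasing order of $r$, and put
\[
\scrG_{f}=\op{down}(q_{1},q_{2})\cdots\op{down}(q_{m-1},q_{m})\ \op{loop}(q_{1})\cdots\op{loop}(q_{m}).
\]
In each factor, live paths from $Q$ end in $Q$ and do not increase $r$. This gives~\ref{q:only}. Taking consecutive descents gives~\ref{q:down}. A path from $q$ to $q$ takes no descent. Its trace is therefore its trace in $\op{loop}(q)$, which already contains the row of $q$. This gives~\ref{q:loop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
List the letters of $\calS$ as $\sigma_{0},\dots,\sigma_{D-1}$, beginning with the $a+1$ letters $\op{Clear}$ and $\op{Take}(z)$. Here $D=O(p)$. Put $\sigma_{i}=\theta$ for $i\ge D$. The code of $\sigma_{i}$, for $i<D$, is $1^{i}0$.

The \emph{profile} of a state $s$ is the infinite sequence of its successor sets $\Delta(s,\sigma_{0}),\Delta(s,\sigma_{1}),\dots$. Grid states other than ports have constant profiles. We call these states \emph{passive}.

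The automaton $\calS'$ keeps the states, the initial states and the pairs of $\calS$. It also has one new state for each distinct sequence obtained by deleting a nonempty prefix from the profile of a port, a register or a tap. That sequence is the profile of the new state. Consider a state with profile $X_{0},X_{1},\dots$. On the letter $0$ it moves to any state in $X_{0}$. On the letter $1$ it loops if it is passive, and otherwise it moves to the new state with profile $X_{1},X_{2},\dots$.

From an old state $s$, the word $1^{i}0$ leads to exactly the states in $\Delta(s,\sigma_{i})$. On the way it visits only $s$ and new states, and new states belong to no pair. So the coding preserves acceptance in both directions.

It remains to count the new states. The profile of a port is constant from index $a+1$ on, so the ports contribute at most $a(a+1)$. Each register contributes at most $D$. The profile of a tap has one entry $\{\rx\}$, at an index below $D$, and all its other entries are empty. Hence all taps together contribute at most $D$. In total, $\calS'$ has $ap+O(a^{2}+p)$ states.
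\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ranking}]
(a) Fix such a run of $\calB_{T}$, and let $\varrho$ be any run of $\calA$ over $w$. By~\ref{r:edge}, each position of $\varrho$ has a rank. Infinitely many positions are marked. Otherwise, by~\ref{r:break}, $\varrho$ would enter $O$ after some late breakpoint and never leave it.

Call a node of $T$ \emph{recurrent} if it owns the ranks of infinitely many marked positions of $\varrho$. Choose a recurrent node $\tau$ with $\tp(\tau)$ largest. Pass to a suffix in which all triples are consistent with the labeling, all ranks of marked positions have recurrent owners, and the first rank is owned by $\tau$. By~\ref{r:edge}, no rank in this suffix exceeds $\tp(\tau)$.

Suppose that some rank in the suffix lies below the interval $R_{\tau}$. Since $\tau$ is recurrent, a later step rises from below $R_{\tau}$ into $R_{\tau}$. This step starts at a marked position, whose rank has a recurrent owner $\tau'$. By~\ref{r:edge}, the interval $R_{\tau'}$ meets $R_{\tau}$, and it also contains a rank below $R_{\tau}$. Any two such intervals are nested or disjoint, so $\tau'$ is a proper ancestor of $\tau$. Then $\tp(\tau')>\tp(\tau)$, a contradiction.

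Thus all ranks in the suffix lie in $R_{\tau}$. Labels shrink along branches, so consistency gives $\Inf(\varrho)\subseteq Y_{\tau}$. The marked positions owned by $\tau$ give $\Inf(\varrho)\not\subseteq Y_{\tau}^{\circ}$. Hence $\Inf(\varrho)$ is unfair.

(b) Write $w=w_{1}w_{2}^{\omega}$ with $w_{2}$ nonempty. Fold the $\Delta$-graph of $w_{1}w_{2}$ by identifying its last level with level $|w_{1}|$. Let $V$ be the set of vertices reachable from the initial states at level $0$. If a subset of $V$ is strongly connected and contains a cycle, then its states form an unfair set. Otherwise $\calA$ would accept $w$.

We build $T$, $\varphi$, the ranks and the marks by the recursive decomposition into components used by Emerson and Lei~\cite{EL87}. Each node $\tau$ receives a set $V_{\tau}\subseteq V$ whose states lie in $Y_{\tau}$, and the root receives $V$. At $\tau$ we proceed as follows.
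\begin{enumerate}[nosep]
\item Mark the vertices of $V_{\tau}$ whose states are not in $Y_{\tau}^{\circ}$, and give them the rank $(\tau,0)$.
\item List the strongly connected components of the rest of $V_{\tau}$ so that edges between different components go from later ones to earlier ones.
\item The components that contain a cycle become $V_{\tau_{1}},\dots,V_{\tau_{c}}$, in this order. The states of $V_{\tau_{i}}$ form an unfair subset of $Y_{\tau}^{\circ}$. Choose as $\varphi(\tau_{i})$ a child of $\varphi(\tau)$ whose label contains them.
\item Every other component is a single vertex without a loop. Leave it unmarked and give it the rank $(\tau,i)$, where $i$ is the number of components with a cycle that precede it.
\end{enumerate}
The height of $T$ is at most that of $Z$, and so at most $\mu$. If $T$ is not a single node, its leaves have disjoint vertex sets, each containing a cycle and hence a vertex at level $|w_{1}|$. So $T$ has at most $n$ leaves and is a frame. Every vertex of $V$ receives a rank, and the vertices of $V_{\tau}$ receive ranks in $R_{\tau}$.

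Consider an edge $v\to v'$ in $V$, and let $\tau$ be the deepest node with $v,v'\in V_{\tau}$. If $v$ is marked at $\tau$, then the rank of $v'$ is at most $\tp(\tau)$, as required. Otherwise $v$ lies in one of the components listed at $\tau$. The vertex $v'$ is not in the same component, by the choice of $\tau$ and because the single vertices in step~4 have no loop. So $v'$ is marked at $\tau$ or lies in an earlier component. In both cases its rank is at most that of $v$. Hence~\ref{r:edge} holds.

Unfolding the ranks and marks along $w$, and defining $O$ by~\ref{r:break}, we obtain a run of $\calB_{T}$ that is always consistent with $\varphi$. Every cycle in $V$ contains a marked vertex, since a cycle without one would pass from each node to a child forever. So no path of unmarked vertices has more than $|V|$ vertices. It follows that $O$ becomes empty infinitely often.
\end{proof}

\end{document}
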